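# Convexity of the Choquet extension by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that every bounded submodular setfunction on a set-algebra, monotone or not, has bounded variation and a convex Choquet extension. We give a short self-contained proof. Replace two functions by their maximum and minimum, and shift these towards each other by a constant. This preserves their sum, does not increase the sum of their Choquet integrals, and halves their distance. Convexity follows by iteration, with no reduction to finite sets or step functions. We also give a short proof of Lovász's lopsided Fubini theorem.

## 1. The theorem

Let $\mathcal B$ be an algebra of subsets of a nonempty set $J$. All setfunctions are real-valued and vanish at $\emptyset$. A setfunction $\varphi$ on $\mathcal B$ is *submodular* if
$$\varphi(S\cup T)+\varphi(S\cap T)\le\varphi(S)+\varphi(T)\qquad(S,T\in\mathcal B).$$
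It has *bounded variation* if the sums $\sum_i|\varphi(X_i)-\varphi(X_{i-1})|$ are bounded over all chains $\emptyset=X_0\subseteq\dots\subseteq X_n=J$ in $\mathcal B$.

As in [11], $\mathsf{Bd}$ is the space of bounded functions $f:J\to\mathbb R$ such that for all $s<t$ there is an $A\in\mathcal B$ with
$$\{f\ge t\}\subseteq A\subseteq\{f\ge s\}.$$
On a σ-algebra these are the bounded measurable functions. We write $\|f\|$ for the supremum norm, and $f\vee g$ and $f\wedge g$ for the pointwise maximum and minimum.

The *Choquet extension* is defined as follows. An increasing setfunction $\alpha$ on $\mathcal B$ extends to an increasing setfunction on all subsets of $J$ by $\alpha(X)=\inf\{\alpha(A):X\subseteq A\in\mathcal B\}$. For any bounded $f$, put
$$\widehat\alpha(f)=a\,\alpha(J)+\int_a^\infty\alpha\{f\ge t\}\,dt,\qquad a\le\inf f.\tag{1}$$
The integrand is monotone, bounded and eventually zero, and the value does not depend on $a$. If $\varphi=\mu-\nu$ with $\mu,\nu$ increasing, put $\widehat\varphi=\widehat\mu-\widehat\nu$. Step 2 below shows that on $\mathsf{Bd}$ this does not depend on the decomposition, so it is the functional of [11].

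**Theorem 1** (Lovász [11, Theorems 2.6 and 3.1, Corollary 3.3]). *Let $\varphi$ be a bounded submodular setfunction on a set-algebra $(J,\mathcal B)$, with $\varphi(\emptyset)=0$.*

*(a) The setfunction $\varphi$ is a difference of two increasing setfunctions and has bounded variation.*

*(b) For all $f,g\in\mathsf{Bd}$ we have $\widehat\varphi(f+g)\le\widehat\varphi(f)+\widehat\varphi(g)$, and $\widehat\varphi$ is convex on $\mathsf{Bd}$.*

*Conversely, a setfunction of bounded variation whose Choquet extension is convex is submodular.*

## 2. Previous proofs, and what is new

The increasing case goes back to Choquet [4]. Denneberg [5, Chapter 6] gives a proof and lists others, and a direct argument of Le Cam and Buja is discussed in [1] (see also [8]). The finite case without monotonicity is due to Lovász [10]. Closely related results for bounded supermodular games appear in Marinacci and Montrucchio [12].

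The main routes to convexity each prove a discrete theorem first and reach general functions by approximation.

| Route | Reduction | Discrete argument |
|---|---|---|
| Greedy algorithm [7, 10] | Finite ground set | Build an additive setfunction from an ordering, and prove that it lies below $\varphi$ |
| Alfonsi [1] (increasing $\varphi$, σ-algebras) | Integer-valued functions | A parity lemma for staircase sets, and induction on the range |
| Lovász [11] (full statement) | Integer-valued functions on a finite set | Uncross a multiset of sets, with a potential function to prove termination |
| Lattice functionals [13, 15] | Finite subalgebras | A separate theorem that translation invariance and lattice submodularity imply convexity |

For part (a), [11] uses a second exchange procedure, on chains.

**What is new** is the proof of (b). It has no discrete stage and works directly on the given functions $f$ and $g$. Both the reduction and the discrete argument are replaced by the fact that
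$$|x|\le r\quad\Longrightarrow\quad\bigl|\,|x|-r/2\,\bigr|\le r/2 .$$
The other ingredients are elementary properties of formula (1), all proved below. I have not found this proof in the literature.

Three ideas should be credited.

- The decomposition in Step 1 is stated in [11, Remark 2.7], after the chain-exchange proof. We verify it directly, which makes that procedure unnecessary.
- Deriving subadditivity from the lattice inequality (4) below is Choquet's idea [4, §54]. It was developed by König [9], Marinacci and Montrucchio [13], and Chateauneuf and Cornet [3]. We use none of their theorems.
- The closest precedent for Step 3 is in the theory of nonlinear Dirichlet forms. Puchert [14, Lemma 8], building on Brigati and Hartarsky [2], proves midpoint convexity by composing zigzag maps that drive the difference of two functions to zero. There, compatibility with those maps is a separate hypothesis, equivalent to a truncation inequality. Here a single max/min operation and a shift already halve the difference, so no second inequality is needed.

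## 3. Proof of Theorem 1

### Step 1. Bounded variation

For $X\in\mathcal B$ put
$$\mu(X)=\sup\{\varphi(Y):Y\in\mathcal B,\ Y\subseteq X\},\qquad \nu(X)=\mu(X)-\varphi(X).$$
Both are finite and vanish at $\emptyset$, and $\mu$ is increasing. If $Y\subseteq S\subseteq T$ are in $\mathcal B$, then $S$ and $Y\cup(T\setminus S)$ have intersection $Y$ and union $T$. Hence
$$\varphi(Y)-\varphi(S)\le\varphi\bigl(Y\cup(T\setminus S)\bigr)-\varphi(T)\le\nu(T).$$
Taking the supremum over $Y$ gives $\nu(S)\le\nu(T)$. So $\varphi=\mu-\nu$ with both terms increasing, and the variation along any chain is at most $\mu(J)+\nu(J)$. This proves (a).

### Step 2. Three properties of the integral

Let $\varphi=\mu-\nu$ be any decomposition into increasing setfunctions. Extend $\mu$ and $\nu$, and with them $\varphi$, to all subsets of $J$ as in Section 1. Then (1) holds with $\varphi$ in place of $\alpha$. A change of variable gives
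$$\widehat\varphi(cf+b)=c\,\widehat\varphi(f)+b\,\varphi(J)\qquad(c\ge0,\ b\in\mathbb R).\tag{2}$$
The same identity holds for $\widehat\mu$ and $\widehat\nu$, which are order-preserving. Applying them to $g-\|f-g\|\le f\le g+\|f-g\|$ gives
$$|\widehat\varphi(f)-\widehat\varphi(g)|\le\bigl(\mu(J)+\nu(J)\bigr)\,\|f-g\|.\tag{3}$$
The third property is
$$\widehat\varphi(f\vee g)+\widehat\varphi(f\wedge g)\le\widehat\varphi(f)+\widehat\varphi(g)\qquad(f,g\in\mathsf{Bd}).\tag{4}$$
It follows by integrating
$$\varphi\{f\vee g\ge t\}+\varphi\{f\wedge g\ge t\}\le\varphi\{f\ge t\}+\varphi\{g\ge t\}.\tag{5}$$
On a σ-algebra, (5) is just submodularity for the sets $\{f\ge t\}$ and $\{g\ge t\}$.

On a general set-algebra, (5) holds for all but countably many $t$. To see this, choose any $A_n\in\mathcal B$ with $\{f\ge t\}\subseteq A_n\subseteq\{f\ge t-1/n\}$. Unless $t$ is one of the countably many jumps of the monotone functions $\mu\{f\ge\cdot\}$ and $\nu\{f\ge\cdot\}$, squeezing gives
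$$\varphi(A_n)\to\varphi\{f\ge t\}.$$
The numbers $\varphi(A_n)$ do not depend on the decomposition, so neither does $\widehat\varphi(f)$. Choose $B_n$ in the same way for $g$. Then $A_n\cup B_n$ and $A_n\cap B_n$ are such sets for $f\vee g$ and $f\wedge g$, which therefore belong to $\mathsf{Bd}$. Submodularity for $A_n$ and $B_n$ gives (5) in the limit.

### Step 3. Folding

Let $f,g\in\mathsf{Bd}$ with $\|f-g\|\le r$, and define $f_1,g_1\in\mathsf{Bd}$ by
$$\boxed{\,f_1=(f\vee g)-\frac r4,\qquad g_1=(f\wedge g)+\frac r4.\,}$$
Then $f_1-g_1=|f-g|-r/2$. Together with (2) and (4), this gives
$$f_1+g_1=f+g,\qquad\|f_1-g_1\|\le\frac r2,\qquad\widehat\varphi(f_1)+\widehat\varphi(g_1)\le\widehat\varphi(f)+\widehat\varphi(g).$$
Repeat with $r/2,\ r/4,\dots$ in place of $r$. The resulting pairs $f_n,g_n$ have sum $f+g$ and distance at most $r/2^n$, so both sequences converge uniformly to $(f+g)/2$. By (2) and (3),
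$$\widehat\varphi(f+g)=2\,\widehat\varphi\Bigl(\frac{f+g}2\Bigr)=\lim_{n\to\infty}\bigl(\widehat\varphi(f_n)+\widehat\varphi(g_n)\bigr)\le\widehat\varphi(f)+\widehat\varphi(g).$$
Since $\widehat\varphi$ is positively homogeneous, it is convex. This proves (b).

### The converse

This is the usual argument. Let $\varphi$ have bounded variation, and let $\mu(X)$ be the supremum of its variation along chains from $\emptyset$ to $X$. For $S\subseteq T$ we have $\mu(T)\ge\mu(S)+|\varphi(T)-\varphi(S)|$. Thus $\mu$ and $\mu-\varphi$ are increasing, and $\widehat\varphi$ is defined. If it is convex, then it is subadditive by (2), and so
$$\varphi(S\cup T)+\varphi(S\cap T)=\widehat\varphi(\mathbf 1_S+\mathbf 1_T)\le\widehat\varphi(\mathbf 1_S)+\widehat\varphi(\mathbf 1_T)=\varphi(S)+\varphi(T)$$
for all $S,T\in\mathcal B$. ∎

**Remark.** Without homogeneity, Step 3 still gives midpoint convexity. So a norm-continuous functional $L$ on $\mathsf{Bd}$ or on $L^\infty$ is convex whenever it satisfies (4) and $L(f+b)=L(f)+\kappa b$ for a fixed $\kappa$ and all constants $b$. In particular, every submodular monetary risk measure is convex. Wang and Yu [15, Theorem 1] derive this from [13] by passing through finite σ-algebras.

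## 4. The lopsided Fubini theorem

The remaining theorem of [11] is an integral form of Theorem 1(b). Its proof there uses a three-stage measurability argument, followed by random sampling and the law of large numbers. A single standard $L^1$ approximation gives both conclusions at once. The hypothesis $\varphi\ge0$ made in [11] is not needed.

A setfunction $\varphi$ is *uniformly continuous with respect to* a measure $\pi$ if for every $\varepsilon>0$ there is a $\delta>0$ such that $\pi(S\triangle T)<\delta$ implies $|\varphi(S)-\varphi(T)|<\varepsilon$.

**Theorem 2** (cf. [11, Theorem 4.1]). *Let $(I,\mathcal A,\lambda)$ and $(J,\mathcal B,\pi)$ be probability spaces. Let $\varphi$ be a submodular setfunction on $\mathcal B$, with $\varphi(\emptyset)=0$, that is uniformly continuous with respect to $\pi$. Let $F:I\times J\to\mathbb R$ be bounded and measurable, and put $F_x=F(x,\cdot)$ and $g(y)=\int_I F(x,y)\,d\lambda(x)$. Then $x\mapsto\widehat\varphi(F_x)$ is integrable, and*
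$$\widehat\varphi(g)\le\int_I\widehat\varphi(F_x)\,d\lambda(x).$$

As in [11], integrability refers to the completion of $\lambda$.

**Proof.** *Boundedness.* The setfunction $\varphi$ is bounded, a point left implicit in [11]. Take the $\delta$ belonging to $\varepsilon=1$. By Saks's lemma [6, Lemma IV.9.7], $J$ has a finite measurable partition into, say, $m$ pieces, each of which is an atom of $\pi$ or has measure less than $\delta$. Any $S\in\mathcal B$ can be turned into a union of pieces by $m$ changes, each of measure less than $\delta$. These change $\varphi(S)$ by at most $m$ in total, and there are only finitely many unions of pieces. So $M=\sup|\varphi|<\infty$.

*Continuity.* For any $\varepsilon>0$ and its $\delta$, all $S,T\in\mathcal B$ satisfy
$$|\varphi(S)-\varphi(T)|\le\varepsilon+\frac{2M}{\delta}\,\pi(S\triangle T).$$
Apply this to the level sets of measurable $u,v:J\to[0,1]$ and integrate over $t\in[0,1]$. This gives
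$$|\widehat\varphi(u)-\widehat\varphi(v)|\le\varepsilon+\frac{2M}{\delta}\,\|u-v\|_{L^1(\pi)}.$$
Hence on $[0,1]$-valued functions, $\widehat\varphi$ is $L^1(\pi)$-continuous. It is also bounded there by $M$ in absolute value.

*Approximation.* By (2) we may assume $0\le F\le1$. Linear combinations of indicators of measurable rectangles are dense in $L^1(\lambda\times\pi)$, and truncation to $[0,1]$ preserves this class. Choose such functions $F^n$, with values in $[0,1]$, so that $\sum_n\|F^n-F\|_{L^1(\lambda\times\pi)}<\infty$.

The map $x\mapsto F^n_x$ is constant on each part of a finite measurable partition of $I$. So $g_n=\int_I F^n_x\,d\lambda(x)$ is a finite convex combination, and Theorem 1 gives
$$\widehat\varphi(g_n)\le\int_I\widehat\varphi(F^n_x)\,d\lambda(x).\tag{6}$$
By the ordinary Fubini–Tonelli theorem, $g_n\to g$ in $L^1(\pi)$, and $\sum_n\|F^n_x-F_x\|_{L^1(\pi)}<\infty$ for almost every $x$. Thus $\widehat\varphi(g_n)\to\widehat\varphi(g)$, and $\widehat\varphi(F^n_x)\to\widehat\varphi(F_x)$ boundedly for almost every $x$. This proves integrability, and dominated convergence in (6) proves the inequality. ∎
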